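# Thermodynamic properties of a trapped Bose gas: A Monte Carlo method of provably polynomial cost

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider $N$ bosons in a three-dimensional harmonic trap with a pair potential $w$ of positive type, a class that contains the Morse potential used by Datta [1]. We construct a classical Monte Carlo algorithm that computes the canonical partition function and the one- and two-particle density matrices to any prescribed accuracy. Its cost is proved to be polynomial whenever $\max(1,Nw(0))\,(\beta+1/\Delta)\le N^{1/8}$, where $\Delta\le 1$ is a lower bound on the gap of the one-body Hartree operator. This range includes the condensed phase and the critical region. In the mean-field scaling the cost is polynomial at every temperature. The algorithm also yields the condensate fraction, density profile, total and release energies, chemical potential, moment of inertia and the sum rules for the $m=0$ and $m=2$ modes.

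## 1 Introduction

Since condensation was achieved in alkali vapours [2], trapped Bose gases have been a testing ground for many-body theory at finite temperature. Mean-field theory accounts for most of their thermodynamics [3], although the mode frequencies measured at JILA [4] required more elaborate treatments [5]. Rigorous results on their Gibbs states describe the limit $N\to\infty$ [6]. Accurate numbers at a given $N$ come from quantum Monte Carlo, in particular from the path integral method [7] and the worm algorithm [8].

Datta [1] applied a generalized Feynman–Kac method to 100 atoms with a Morse interaction, obtained the temperature trends of the quantities listed above, and proposed the method for Bose gases at all temperatures. The formula used there contains no sum over permutations and comes with no error bound. To our knowledge, no algorithm has been proved to run in polynomial time for an interacting three-dimensional continuum Bose gas through its condensation transition.

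The closest guarantees concern other settings. Cluster expansions treat lattice bosons at high temperature [9]. For dense spin Hamiltonians the free energy can be approximated with an extensive error [10]. Log-concave polynomials give polynomial algorithms for certain sign-free lattice models [11], but we see no way to fit a nonlocal pair potential into that framework. Quantum Gibbs samplers exist for Bose–Hubbard models and trapped Coulomb gases [12], with a cost governed by the gap of a many-body generator. Symmetry criteria remove the sign problem from some bosonic auxiliary-field simulations [13], without bounding their cost.

In this paper we give such an algorithm, with exact Bose statistics (Theorem 2). It averages ideal-gas partition functions over an imaginary auxiliary field. The main step is to show that its relative variance stays bounded, uniformly through the transition (Theorem 1).

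The ingredients of the estimator are known: the mean-field shift of the contour [14], the canonical recursion for auxiliary fields [15], Gaussian and Bogoliubov proposals [16], and defensive mixtures [17]. Mean-field tilting followed by rejection has been analysed for Ising models [18], and imaginary auxiliary fields have been used to prove limit theorems for Bose gases [19]. The variance bound and the resulting polynomial guarantee are new.

## 2 Theory

We set $\hbar$, $k_B$ and the mass to one, take $N\ge2$, and consider on symmetric functions

$$H=\sum_{i=1}^N h_0^{(i)}+\sum_{i<j}w(x_i-x_j),\qquad h_0=-\tfrac12\nabla^2+\tfrac12(\omega_x^2x^2+\omega_y^2y^2+\omega_z^2z^2).$$

The potential $w\not\equiv0$ is real, even, Lipschitz and of positive type. It may change sign. Put

$$Z=\operatorname{Tr}e^{-\beta H},\qquad T=1/\beta,\qquad G=\max(1,Nw(0)).$$

Unless stated otherwise, constants $c,C$ depend only on the trap frequencies, uniformly on compact subsets of $(0,\infty)^3$. Cost means the number of real arithmetic operations, evaluations of $w$ and of elementary functions, and random draws. Schatten norms are written $\|\cdot\|_p$.

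For a one-body operator $P$, let $Z_n(P)$ be the trace of $P^{\otimes n}$ over symmetric functions. The decomposition into exchange cycles reads

$$Z_n(P)=\sum_{\sum jr_j=n}\ \prod_j\frac{(\operatorname{Tr}P^j/j)^{r_j}}{r_j!},\qquad nZ_n(P)=\sum_{j=1}^n\operatorname{Tr}P^j\,Z_{n-j}(P).\tag{1}$$

### 2.1 The self-consistent reference gas

Since $w$ is of positive type, there is a map $\chi$ into a real Hilbert space with $\chi(x)\cdot\chi(y)=w(x-y)$. Put $S=\sum_i\chi(x_i)$. For any vector $\theta$, let $\Phi_\theta=\theta\cdot\chi$ and $c_\theta=\frac12|\theta|^2+\frac12Nw(0)$. Completing the square gives

$$H=\sum_i(h_0+\Phi_\theta)^{(i)}+\tfrac12|S-\theta|^2-c_\theta.\tag{2}$$

The function

$$J(\theta)=\log Z_N(e^{-\beta(h_0+\Phi_\theta)})+\tfrac12\beta|\theta|^2$$

is $\beta$-strongly convex. Its minimizer satisfies $\theta_*=\langle S\rangle$. Thus $\Phi_*=\Phi_{\theta_*}=w*\rho_*$, where $\rho_*$ is the density of the ideal gas in the potential $\Phi_*$.

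Let $\Delta\in(0,1]$ be a lower bound for the gap between the two lowest eigenvalues of $h_0+\Phi_*$, and put

$$\Theta=\beta+1/\Delta .$$

**Lemma 1.** *For each $g$ there is $\Delta_0(g)>0$ such that one may take $\Delta=\Delta_0(g)$, for all $N$ and $\beta$, whenever $N\min(w(0),\|w\|_{L^1})\le g$.*

*Proof.* It suffices to bound $\Phi_*$ in $L^\infty$ or in $L^2$. Bounded sets in these spaces are weak-$*$ sequentially compact. The eigenvalues of $h_0+\Phi$ are continuous under this convergence, because the form domain of $h_0$ embeds compactly in $L^2\cap L^4$. Every limit operator has a simple ground state.

If $Nw(0)\le g$, then $|\Phi_*|\le g$. Otherwise $\|\Phi_*\|_{L^2}\le g\|\rho_*\|_{L^2}/N$, and we must bound $\rho_*$.

By (1), the density $\rho_0$ of the free trapped gas is $N$ times a convex combination of the functions $e^{-sh_0}(x,x)/\operatorname{Tr}e^{-sh_0}$. Hence $\rho_0\le CN$. Let $F(Y)$ be the ideal-gas free energy for $h_0-Y$. Let $\mathcal F$ be the free energy functional of $h_0$, evaluated in the Gibbs state of $h_0+\Phi_*$. The variational principle and positive type give

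$$\mathcal F\le F(0)+\langle\rho_0-\rho_*,w*\rho_*\rangle\le F(0)+\tfrac14\langle\rho_0,w*\rho_0\rangle\le F(0)+CgN .$$

Since $F(Y)\le\mathcal F-\int Y\rho_*$, we get $\int Y\rho_*\le CgN+F(0)-F(Y)$.

Let $Y\ge0$ and $\|Y\|_{L^2}\le1$. We claim that $\operatorname{Tr}e^{-s(h_0-Y)}\le e^{Cs}\operatorname{Tr}e^{-sh_0}$ for all $s>0$. For $s\ge1$ this follows from $h_0-Y\ge h_0/2-C$. For $s\le1$ and $0\le v\le1$, use the heat kernel bound $e^{-s(h_0-vY)}(x,x)\le Cs^{-3/2}$ [20] and $\operatorname{Tr}e^{-sh_0}\ge cs^{-3}$. They show that the normalized diagonal is bounded, so $\partial_v\log\operatorname{Tr}e^{-s(h_0-vY)}\le Cs$.

The claim and (1) give $F(0)-F(Y)\le CN$. Hence $\|\rho_*\|_{L^2}\le C(1+g)N$. ∎

### 2.2 Effect of discretization

Divide $[-L,L]^3$ into cubes of side $\delta$, with set of centres $\Lambda$. We identify matrices on $\Lambda$ with operators on step functions. Let $K(x,y)=\delta^3e^{-\tau h_0}(x,y)$. This explicit matrix is positive semidefinite and has positive entries.

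**Lemma 2.** *Let $V_a,V_b$ be symmetric functions on $\mathbb R^{3n}$, bounded by $V_0$ and with Lipschitz constant $V_1$. Put*

$$H_0=\sum_{i\le n}h_0^{(i)},\qquad H'=H_0+V_a+V_b,\qquad B=e^{-\tau V_a}K^{\otimes n}e^{-\tau V_b},$$

*and let $s=M\tau$ with $M$ an integer. Suppose $1/\tau$ exceeds a suitable polynomial in $n,s,1/s,V_0,V_1,1/\varepsilon$, and $L,1/\delta$ are suitable polynomials in $n/\tau$. Then, on symmetric functions,*

$$\|B-e^{-\tau H'}\|\le\kappa:=C(1+V_1)\tau^{3/2},\qquad \|B^M-e^{-sH'}\|_1\le\varepsilon\operatorname{Tr}e^{-sH'} .$$

*Proof.* Take $\tau V_0\le1$. For $V=V_b$ or $V=V_a+V_b$,

$$e^{-\tau V}e^{-\tau H_0}-e^{-\tau(H_0+V)}=\int_0^\tau e^{-(\tau-v)(H_0+V)}[H_0,e^{-vV}]\,e^{-vH_0}\,dv .$$

The commutator equals $-\frac12(\nabla\cdot f+f\cdot\nabla)$, where $f=\nabla e^{-vV}$ satisfies $|f|\le C\tau V_1$. A gradient applied to either semigroup at time $v$ has norm at most $Cv^{-1/2}$. The integral is therefore $O(V_1\tau^{3/2})$. This bound and its adjoint allow us to reorder the factors, which controls the splitting error.

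Mehler's formula gives $\|K-e^{-\tau h_0}\|_2\le\tau^2/n$ and $\operatorname{Tr}K\le C\tau^{-3}$ for polynomial $L$ and $1/\delta$. Evaluating the potentials at the centres costs $C\tau V_1\sqrt n\,\delta$. This proves the first inequality.

Put $E=B-e^{-\tau H'}$. Then $\|E\|_1\le(C\tau^{-3})^n$, so for small $\tau$,

$$\|E\|_M\le\kappa\,(\|E\|_1/\kappa)^{1/M}\le2\kappa\le\varepsilon/(4M).$$

Also $\|e^{-\tau H'}\|_M\ge\frac12$. Expanding $(e^{-\tau H'}+E)^M$ and using Hölder's inequality bounds the relative trace-norm error by $(1+\varepsilon/2M)^M-1\le\varepsilon$. ∎

From now on $\beta=M\tau$ and $K_\theta=e^{-\tau\Phi_\theta/2}Ke^{-\tau\Phi_\theta/2}$. Call $\theta$ *admissible* if $\theta=\int\chi\,d\rho$ with $\rho\ge0$ of mass at most $N$. Then $|\Phi_\theta|\le G$, and $\Phi_\theta$ has Lipschitz constant at most $N\operatorname{Lip}w$.

The discrete functional $J^\sharp(\theta)=\log Z_N(K_\theta^M)+\frac12\beta|\theta|^2$ has gradient $\beta(\theta-\langle S\rangle)$. Its Hessian lies between $\beta$ and $\beta(1+\beta NG)$. Start from $\theta=0$ and iterate

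$$\theta\leftarrow\theta-\frac{\theta-\langle S\rangle}{1+\beta NG}.$$

The iterates are admissible and converge geometrically. By Lemma 2, $|J^\sharp-J|\le2\varepsilon$ on admissible vectors, so the two minimizers are within $\sqrt{8\varepsilon/\beta}$ of each other. With a polynomially fine grid and polynomially many steps, we therefore find an admissible $\theta$ with

$$\sqrt\beta\,|\theta-\langle S\rangle|\le1/N,\qquad \|\Phi_\theta-\Phi_*\|_\infty\le\Delta/8 .\tag{3}$$

Fix this $\theta$. Put $\hat K=K_\theta/\|K_\theta\|$ and $P=\hat K^M$, with eigenvalues $1=p_0>p_1\ge\dots\ge0$. On a polynomially fine grid,

$$p_1\le e^{-\beta\Delta/2},\qquad \operatorname{Tr}P^j\le C\big((j\beta)^{-3}+G^3\big),\tag{4}$$

$$\operatorname{Tr}P^j-1\le CG^3e^{-j\beta\Delta/2}\ \text{ if } j\beta\ge1,\qquad \operatorname{Tr}P\ge c\beta^{-3}\ \text{ if }\beta G\le1.\tag{5}$$

To see this, use Lemma 2 with $n=1$. Its first inequality moves the two lowest energies by $O(\kappa/\tau)$, which gives the bound on $p_1$. By min–max, the trace of $e^{-s(h_0+\Phi_\theta)}$ divided by its largest eigenvalue is comparable to $s^{-3}$ for $s\le1/G$. The second inequality transfers this to $\hat K^{s/\tau}$ for $\min(\beta,1/2G)\le s\le1/G$. Larger $s$ follow from monotonicity and the gap.

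### 2.3 The auxiliary field

A *winding* is a sequence $\omega=(x_1,\dots,x_M)$ of sites. In the Feynman–Kac measure of the reference gas, $N$ windings are joined into cycles and each step carries the weight $\hat K$. Write $\mathbb E$ for this measure, and set

$$\psi(\omega)=\sqrt\tau\,(\chi(x_1),\dots,\chi(x_M)),\qquad \bar x=\sqrt\tau\,(\theta,\dots,\theta),\qquad X=\sum_\omega\psi(\omega)-\bar x .$$

These vectors lie in a space of dimension at most $M|\Lambda|$, and $|\psi|^2\le b^2:=\beta G/N$. Let $m$ and $\Sigma$ be the mean and covariance of $X$. By (3), $|m|\le1/N$.

Apply Lemma 2 to $H$ with $V_b=\frac12\sum_i\Phi_\theta(x_i)$. By (2), $B=e^{\tau c_\theta}e^{-\tau|S-\theta|^2/2}K_\theta^{\otimes N}$. Hence

$$\operatorname{Tr}B^M=Z_{\rm H}R,\qquad Z_{\rm H}=e^{\beta c_\theta}Z_N(K_\theta^M),\qquad R=\mathbb E\,e^{-|X|^2/2}.$$

Only $R$ is unknown. For a field $\sigma=(\sigma_1,\dots,\sigma_M)$ and a one-body matrix $O$ with $\|O\|\le1$, define

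$$P_\sigma=\prod_{k=1}^M\big(e^{i\sqrt\tau\,\sigma_k\cdot\chi}\hat K\big),\qquad \varphi(\sigma,u)=e^{-i\sigma\cdot\bar x}\,\frac{Z_N(P_\sigma(1+uO))}{Z_N(P)} .$$

Then $\varphi(\sigma):=\varphi(\sigma,0)=\mathbb Ee^{i\sigma\cdot X}$. With $\mathbb G$ the standard Gaussian measure,

$$\int\varphi(\sigma,u)\,d\mathbb G=\frac{\operatorname{Tr}B^M(1+uO)^{\otimes N}}{Z_{\rm H}},\qquad\int\varphi(\sigma)\,d\mathbb G=R.\tag{6}$$

For real $\sigma$, Hölder's inequality gives $\|P_\sigma\|_j\le\|P\|_j$ and $|\varphi(\sigma,u)|\le(1+|u|)^N$. The recursion (1) computes $\varphi$ at polynomial cost. Differentiating it twice at $\sigma=0$ computes $\Sigma$.

Let $\mathbb Q$ be the centred Gaussian measure with covariance $(1+\Sigma)^{-1}$, so that

$$\frac{d\mathbb Q}{d\mathbb G}=D^{-1}e^{-\sigma\cdot\Sigma\sigma/2},\qquad D=\det(1+\Sigma)^{-1/2}.$$

**The estimator.** Draw $\sigma$ from $\frac12(\mathbb G+\mathbb Q)$ and return

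$$W(u)=\frac{2\varphi(\sigma,u)}{1+d\mathbb Q/d\mathbb G}.\tag{7}$$

This is an unbiased estimator of (6).

**Lemma 3.** *Let $A=\frac12\mathbb E|X|^2$. Then $R\ge e^{-A}$, $D\ge e^{-A}$ and $A\le9G\Theta$. If $\operatorname{Tr}P\ge2N$, then $A\le8\beta G+1$.*

*Proof.* The first two bounds follow from Jensen's inequality and $\log\det(1+\Sigma)\le\operatorname{Tr}\Sigma$.

The sequence $Z_n=Z_n(P)$ is a convolution of geometric sequences, so it is log-concave. Put $y_0=Z_{N-1}/Z_N$. Then $y_0\le1$ because $p_0=1$, and $y_0\le N/\operatorname{Tr}P$ by (1).

The occupation numbers satisfy $\Pr(n_k\ge i,\,n_l\ge i')=p_k^ip_l^{i'}Z_{N-i-i'}/Z_N$ for $k\ne l$, and likewise for a single level. Log-concavity thus gives (compare [21])

$$\operatorname{Cov}(n_k,n_l)\le0,\qquad \operatorname{Var}n_k\le\bar n_k(1+\bar n_k),\qquad \bar n_k\le\sum_{i\ge1}(p_ky_0)^i .$$

So $n_*=\max_{k\ge1}\bar n_k$ is at most $2/(\beta\Delta)$. It is at most $1$ if $\operatorname{Tr}P\ge2N$.

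Let $O$ be any real symmetric matrix with $O_{00}=0$ in the eigenbasis of $P$. Then

$$\operatorname{Var}\sum_iO^{(i)}=\operatorname{Var}\sum_{k\ge1}O_{kk}n_k+\sum_{k\ne l}O_{kl}^2\,\langle n_k(n_l+1)\rangle\le2(1+n_*)\sum_k\bar n_k(O^2)_{kk}.$$

For the first term we separated positive and negative $O_{kk}$ and used negative correlation. For the second we used $\bar n_k\bar n_l\le n_*(\bar n_k+\bar n_l)$.

Apply this to each component of $\chi-\chi_{00}$. The squares of these components sum to at most $4w(0)$. All time slices have the same law, so $\operatorname{Tr}\Sigma\le8\beta G(1+n_*)$. Finally, $A=\frac12(\operatorname{Tr}\Sigma+|m|^2)$. ∎

### 2.4 Effect of exchange cycles

Lemma 3 allows $R$ to be as small as $e^{-9G\Theta}$. To do better we show that $\varphi$ is nearly Gaussian, outside a set of fields whose measure is small even compared with $R^2$.

**Lemma 4.** *Fix $C_0$. Suppose $G\Theta\le N^{1/8}$, $T\le C_0N^{1/3}$, and $N$ is large. There is a function $t(\sigma)\ge2$ satisfying*

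$$\mathbb G(t>v),\ \mathbb Q(t>v)\le2Ne^{-v},$$

*such that, whenever $t(\sigma)\le t_*:=2A+3\log N$,*

$$\big|\log\varphi(\sigma)-i\sigma\cdot m+\tfrac12\sigma\cdot\Sigma\sigma\big|\le N^{-1/50}\,t(\sigma),\tag{8}$$

$$|\varphi(\sigma,u)|\le C|\varphi(\sigma)|\qquad\text{for } |u|\le1/N.\tag{9}$$

*The constants do not depend on the grid.*

*Proof.* Put $\ell=\lceil\Theta T\log N\rceil$, so that $\ell=o(N)$. Let $\Pi$ be the projection onto the top eigenvector of $P$. By (5),

$$\|P^\ell-\Pi\|_2^2=\operatorname{Tr}P^{2\ell}-1\le200^{-2}.$$

*Step 1: short cycles.* Let $\nu_j$ be the law of one winding in a cycle of $j$ windings. Put $Y=\sigma\cdot\psi(\omega)$ and

$$t(\sigma)=\max\Big(2,\ \max_{j\le2\ell}\log\int e^{Y^2/4b^2}d\nu_j\Big),\qquad\eta=b\sqrt t .$$

For fixed $\omega$, under $\mathbb G$ or $\mathbb Q$, the variable $Y$ is a centred Gaussian of variance at most $b^2$. So $e^{Y^2/4b^2}$ has mean at most $\sqrt2$. Markov's inequality and a union bound give the tail estimate for $t$.

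Now fix $\sigma$ with $t\le t_*$. Since $t|Y|/\eta\le t+Y^2/4b^2$, the norm of $e^{|Y|/\eta}$ in $L^t(\nu_j)$ is at most $e^2$. By convexity,

$$\|e^{v|Y|}-1\|_{L^2(\nu_j)}\le e^2v\eta\qquad(0\le v\eta\le1,\ j\le2\ell).$$

For the windings of one cycle, $e^{|z|\sum_{k\le j}|Y_k|}\le j^{-1}\sum_{k\le j}e^{j|z||Y_k|}$. Hence, for complex $z$ with $2\ell|z|\eta\le1$,

$$\Big|\frac{\operatorname{Tr}P_{z\sigma}^j}{\operatorname{Tr}P^j}-1\Big|\le e^2j|z|\eta\quad(j\le2\ell),\qquad \|P^\ell_{z\sigma}-P^\ell\|_2\le2e^2\ell|z|\eta.\tag{10}$$

For the second bound, apply Cauchy–Schwarz to the sum over paths from $x$ to $y$. The extra factor $P^\ell(y,x)$ closes the path into a cycle of $2\ell$ windings, of total weight $\operatorname{Tr}P^{2\ell}\le4$.

*Step 2: long cycles.* Let $r=c/(\ell\eta)$ with $c$ small. For $|z|\le r$, (10) gives $\|P_{z\sigma}^\ell-\Pi\|_2\le1/100$.

The spectrum of $P^\ell_{z\sigma}$ therefore lies within $1/100$ of $\{0,1\}$. By continuous deformation from $\Pi$, exactly one simple eigenvalue lies near $1$. By Schur's inequality, the squared moduli of the others sum to at most $1.01^2-0.99^2=0.04$.

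The eigenvalue near $1$ is the $\ell$-th power of a simple eigenvalue $e^{f(z)}$ of $P_{z\sigma}$. Here $f$ is analytic, $f(0)=0$ and $|\ell f|\le1/50$. It follows that

$$\big|e^{-jf(z)}\operatorname{Tr}P_{z\sigma}^j-1\big|\le4^{-j/\ell}\qquad(j>2\ell).\tag{11}$$

We may thus write $\operatorname{Tr}P^j_{z\sigma}/\operatorname{Tr}P^j=e^{jf(z)+g_j(z)}$ for all $j$, with $g_j$ analytic and $g_j(0)=0$. Schwarz's lemma, (10) and (11) give

$$|f(z)|\le C\eta|z|,\qquad |g_j(z)|\le Cj\,e^{-j/\ell}\eta|z|\qquad(|z|\le r).\tag{12}$$

*Step 3: the numbers of cycles.* Put $y=y_0e^{-1/N}$ and $\lambda_j=y^j\operatorname{Tr}P^j/j$. By (1), the cycle numbers $r_j$ are independent Poisson variables with means $\lambda_j$, conditioned on $\sum jr_j=N$.

Before conditioning, this sum has the law $\pi_n\propto y^nZ_n$. Log-concavity gives $Z_n\le Z_Ny_0^{N-n}$ for all $n$, so $\pi_n\le e^{1-n/N}\pi_N$. Consequently,

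$$\pi_N\ge\frac1{e(N+1)},\qquad\sum_jj\lambda_j\le CN\log N.\tag{13}$$

These bounds hold below, at and above the transition.

Set $\Xi(z)=\sum_j(r_j-\lambda_j)g_j(z)$. Since $\sum jr_j=N$, formula (1) becomes

$$\varphi(z\sigma)=e^{-iz\sigma\cdot\bar x}\,\exp\Big(Nf(z)+\sum_j\lambda_jg_j(z)\Big)\,\mathbb Ee^{\Xi(z)}.\tag{14}$$

Define $\mathcal V=\sum_jj\,e^{-2j/\ell}\operatorname{Tr}P^j$. By (4),

$$c\ell^2\le\mathcal V\le C(T^3+G^3\ell^2).$$

By (12), both $\max_j|g_j|^2$ and $\sum_j\lambda_j|g_j|^2$ are at most $C\eta^2|z|^2\mathcal V$.

Take $k=C'\log N$ with $C'$ large. Then take $r'=c'/(\eta\sqrt{\mathcal V}\log N)$ with $c'$ small. We have $r'\le r$, and for $|z|\le r'$,

$$k|g_j|\le1,\qquad k^2\sum_j\lambda_j|g_j|^2\le1.$$

The Poisson generating function now bounds the unconditioned means of $e^{\pm k\operatorname{Re}\Xi}$ and $e^{\pm k\operatorname{Im}\Xi}$ by $e$. So the unconditioned mean of $e^{k|\Xi|/2}$ is at most $2e$. Conditioning with (13) and applying Jensen's inequality, we obtain

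$$\mathbb Ee^{|\Xi|}\le\big(2e^2(N+1)\big)^{2/k}\le\tfrac32,\qquad|\mathbb Ee^{\Xi}-1|\le\tfrac12.\tag{15}$$

*Step 4: the remainder.* In this step $\lesssim$ omits constants and powers of $\log N$. We have $t_*\lesssim G\Theta$ and $\ell\lesssim\Theta T$, and hence

$$\eta^2\mathcal V\lesssim\frac{G^2\Theta T^2+G^5\Theta^3T}{N}\lesssim N^{-1/24},$$

$$N\eta^3\ell^2\lesssim G^2\Theta^{5/2}(T/N)^{1/2}\,t\lesssim N^{-1/48}\,t .$$

In particular $r\ge r'\ge2$.

By (12) and (13), the exponent $Nf+\sum_j\lambda_jg_j$ is bounded by $C\eta rN\log N$ on $|z|\le r$. By (15), $\log\mathbb Ee^\Xi$ is analytic and bounded on $|z|\le r'$. Cauchy's estimates show that, at $z=1$, $\log\varphi(z\sigma)$ differs from its second-order Taylor polynomial by at most

$$CN\eta^3\ell^2\log N+C/r'^{\,3}\le N^{-1/50}t .$$

That polynomial is $iz\,\sigma\cdot m-\frac12z^2\sigma\cdot\Sigma\sigma$. This proves (8).

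*Step 5: the observable.* Let $|u|\le c/\ell$ with $c$ small, and put $P_{\sigma,u}=P_\sigma(1+uO)$. Hölder's inequality gives

$$|\operatorname{Tr}P_{\sigma,u}^j-\operatorname{Tr}P_\sigma^j|\le Cj|u|\operatorname{Tr}P^j\quad(j\le2\ell),\qquad\|P_{\sigma,u}^\ell-P_\sigma^\ell\|_2\le C\ell|u|.$$

So Step 2 applies to $P_{\sigma,u}$ as well. For $j>2\ell$, the function $\log\operatorname{Tr}P^j_{\sigma,u}$ is analytic in $u$ and bounded by $Cj/\ell$. Schwarz's lemma, and the first bound above for short cycles, give

$$|\operatorname{Tr}P^j_{\sigma,u}|\le e^{Cj|u|}\,|\operatorname{Tr}P^j_\sigma|\qquad\text{for all }j.$$

Inserting this in (1) and using (14) and (15), we get

$$|\varphi(\sigma,u)|\le e^{CN|u|}\,|\varphi(\sigma)|\,\frac{\mathbb E|e^\Xi|}{|\mathbb Ee^\Xi|}\le3e^{CN|u|}|\varphi(\sigma)|.$$

This proves (9). ∎

## 3 Results and discussions

### 3.1 The effect of temperature on the variance

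**Theorem 1.** *For $|u|\le1/N$, the estimator (7) satisfies*

$$\langle|W(u)|^2\rangle\le Ce^{18G\Theta}R^2 .$$

*If $G\Theta\le N^{1/8}$, then*

$$\langle|W(u)|^2\rangle\le CR^2 .$$

*Proof.* We have

$$\langle|W(u)|^2\rangle=\int\frac{2|\varphi(\sigma,u)|^2}{1+d\mathbb Q/d\mathbb G}\,d\mathbb G\le2e^2.\tag{16}$$

Lemma 3 gives the first claim. It also gives the second when $N$ is bounded, since $G\Theta$ is then bounded.

If $T\ge C_0N^{1/3}$ with $C_0$ large, then $\beta G\le1$, and (5) gives $\operatorname{Tr}P\ge2N$. So $A\le9$, and (16) again suffices.

In the remaining case Lemma 4 applies. Let $\mathcal G=\{t\le t_*\}$. Under both $\mathbb G$ and $\mathbb Q$, its complement has measure at most $2N^{-2}e^{-2A}\le2N^{-2}D^2$.

Put $q(\sigma)=\varphi(\sigma)e^{\sigma\cdot\Sigma\sigma/2}$. On $\mathcal G$, (8) gives

$$|q-1|\le|\sigma\cdot m|+e^{N^{-1/50}t}-1 .$$

The right side tends to zero in $L^2(\mathbb Q)$, because $|m|\le1/N$ and $\mathbb Q(t>v)\le2Ne^{-v}$. Therefore

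$$R=D\int_{\mathcal G}q\,d\mathbb Q+O(N^{-2}D^2)=(1+o(1))D .$$

In (16), bound the denominator below by $d\mathbb Q/d\mathbb G$ on $\mathcal G$ and by $1$ elsewhere. With (9) this gives

$$\langle|W(u)|^2\rangle\le CD^2\int_{\mathcal G}|q|^2d\mathbb Q+CN^{-2}D^2\le CR^2.\qquad∎$$

### 3.2 The partition function and the density matrices

**Theorem 2.** *Given $N,\beta,w,\Delta$, a bound on $\operatorname{Lip}w$, and $\varepsilon\in(0,1)$, a classical randomized algorithm returns, with probability at least $3/4$,*

- *$Z$ within a factor $1\pm\varepsilon$;*
- *the one- and two-particle density matrices of $e^{-\beta H}/Z$ within $\varepsilon$ in trace norm.*

*If $G\Theta\le N^{1/8}$, its cost is polynomial in $N,\beta,1/\beta,G,1/\Delta,\operatorname{Lip}w$ and $1/\varepsilon$. In all cases the cost is at most this polynomial times $e^{18G\Theta}$.*

*Proof.* By Lemma 2 it suffices to treat $B^M$ on a grid of polynomial size. Section 2.2 supplies $\theta$, and (1) supplies $Z_{\rm H}$ and $\Sigma$. By Theorem 1 and Chebyshev's inequality, the mean of $O(\varepsilon^{-2})$ independent copies of $\operatorname{Re}W(0)$ estimates $R$ to relative error $\varepsilon$. Outside the range $G\Theta\le N^{1/8}$ we take $e^{18G\Theta}$ times as many.

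The coefficients of $u$ and $u^2$ in $W(u)$ are unbiased estimators of

$$R\,\Big\langle\sum_iO^{(i)}\Big\rangle\qquad\text{and}\qquad R\,\Big\langle\sum_{i<j}O^{(i)}O^{(j)}\Big\rangle$$

in the discrete model. Cauchy's formula on $|u|=1/N$ shows that their second moments obey the bounds of Theorem 1, with an extra factor of at most $N^4$. Taking for $O$ matrix units and half-sums of two matrix units yields every entry of both density matrices. There are polynomially many entries. We estimate each to polynomially small error and take medians of repeated runs. ∎

For the following families the gap hypothesis holds automatically. Constants may now depend on the fixed profile $w_1$, which is Lipschitz and of positive type.

**Corollary 1.** *The outputs of Theorem 2 can be computed at cost polynomial in $N,\beta,1/\beta,1/\varepsilon$ in each of the following cases.*

*(a) $w=w_1/(N-1)$, at every temperature.*

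*(b) $w(x)=N^{3\alpha-1}w_1(N^\alpha x)$ with $w_1$ integrable and $0<\alpha<1/24$, for all $\beta\le N^\xi$. Here $\xi<1/8-3\alpha$ is fixed.*

*Proof.* Lemma 1 bounds $1/\Delta$ in both cases. In (b), $G=O(N^{3\alpha})$, so $G\Theta\le N^{1/8}$ for large $N$. For bounded $N$, the product $G\Theta$ is bounded.

In (a), $G$ is bounded, and the general bound in Theorem 2 is a polynomial times $e^{C\beta}$. This settles $\beta\le\beta_1:=C\log(N(1+\beta)/\varepsilon)$.

For larger $\beta$, let $\phi$ be the zero-temperature Hartree minimizer, and let $h=h_0+w_1*\phi^2$ have lowest eigenvalue $e_0$. Use (2) with $\theta=(N-1)\int\chi\phi^2$. The trial state $\phi^{\otimes N}$ shows that the ground state energy $E_0$ of $H$ satisfies

$$H-E_0\ge\sum_i(h-e_0)^{(i)}-G/2 .$$

This gives $\operatorname{Tr}e^{-(H-E_0)}\le C$ and complete condensation of low-energy states. The minimizer $\phi$ is unique and nondegenerate because $w_1$ is of positive type.

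Under these conditions, Theorems 2.1 and 2.2 of [22] state that the low eigenvalues of $H$, less the Hartree energy, converge to those of the Bogoliubov Hamiltonian. That operator has a simple, isolated ground state. For each $N$ the ground state of $H$ is also simple, so the gap of $H$ is at least some $c>0$ for all $N$. Hence

$$0\le Z(s)e^{sE_0}-1\le Ce^{-cs}\qquad(s\ge1).$$

Compute $Z(\beta_1)$ and $Z(\beta_1+1)$ to relative error $\varepsilon/(C\beta)$, and return

$$Z(\beta_1)\,\big[Z(\beta_1+1)/Z(\beta_1)\big]^{\beta-\beta_1}.$$

The density matrices at $\beta_1$ are within $\varepsilon$ of those at $\beta$. ∎

In (b) the range of the interaction shrinks and $G$ grows as a power of $N$. Lemma 3 alone would then give only a superpolynomial bound, so the second part of Theorem 1 is needed.

### 3.3 The thermodynamic quantities

Under the hypothesis of Lemma 1, each quantity below is obtained to additive error $\varepsilon$ from polynomially many calls to Theorem 2. The calls use $N$ or $N-1$ particles and the given trap or a nearby one, and Lemma 1 covers all of them.

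**Condensate fraction and density profile.** The condensate fraction is the largest eigenvalue of the one-particle density matrix, divided by $N$. The density is the diagonal of that matrix, with error measured in $L^1$. Both are stable under trace-norm errors.

**Chemical potential.** This is $-T\log(Z/Z')$, where $Z'$ is the partition function of $N-1$ particles.

**Total energy, release energy and moment of inertia.** The interaction energy is a bounded two-particle observable. The release energy is its sum with the kinetic energy. In an axially symmetric trap the moment of inertia is $\beta\langle L_z^2\rangle$.

The unbounded operators can be truncated as follows. The ratio $Z(\beta/2)/Z(\beta)$ is at most the exponential of a polynomial, so each fixed moment of $H$ is polynomially bounded. The interaction is bounded and Lipschitz, so $\langle H_0^3\rangle$ is polynomially bounded too. The squares of the one-body kinetic energy, trap energy and angular momentum are at most $Ch_0^2$. Restricting these operators to $h_0\le E$ therefore changes the required expectations by at most a polynomial times $E^{-1/2}$. A polynomial $E$ suffices.

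**The $m=0$ and $m=2$ modes.** Let $Q=\sum_i(x_i^2\pm y_i^2)$, where $x_i,y_i$ are the transverse coordinates. The squared sum-rule frequency [23] is the ratio of

$$\langle[Q,[H,Q]]\rangle=4\Big\langle\sum_i(x_i^2+y_i^2)\Big\rangle\qquad\text{to}\qquad T\,\partial_s^2\log\operatorname{Tr}e^{-\beta(H+sQ)}\Big|_{s=0}.$$

The first quantity has just been treated. In the second, $s$ only changes the trap frequencies. By Feynman–Kac, the trace is the Laplace transform of a positive measure. Its logarithm varies by at most a polynomial on a fixed interval around $s=0$, so its third derivative is polynomially bounded on half that interval. A second difference with polynomially small step gives the second quantity.

### 3.4 The Morse gas

The potential of [1] is

$$w(r)=w_0\big(e^{-2a(r-r_0)}-2e^{-a(r-r_0)}\big).$$

It is Lipschitz, and its Fourier transform is

$$\hat w(k)=16\pi w_0a\,e^{ar_0}\left[\frac{e^{ar_0}}{(4a^2+k^2)^2}-\frac1{(a^2+k^2)^2}\right].$$

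It is therefore of positive type exactly when $e^{ar_0}\ge16$.

The parameters of [1] are $a=0.29$, $r_0=9.67$, $w_0=4.9\times10^{-5}$ and $N=100$. They give $e^{ar_0}\approx16.5$ and $G\approx1.17$. Theorem 2 thus applies to that Hamiltonian, attractive well included. Corollary 1(a) applies to its mean-field extension to any number of atoms, at every temperature.

## 4 Conclusions

We have proved that the equilibrium properties of a trapped continuum Bose gas with a positive-type interaction can be computed classically, to any accuracy, in polynomial time. In the mean-field scaling this holds at all temperatures, which establishes for a different estimator the kind of all-temperature method proposed in [1]. It also holds for interactions whose range shrinks as a small power of $N$. There is no critical slowing down: the samples are independent, and the variance bound is uniform through the transition.

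The result has limits. Hard cores and the Gross–Pitaevskii scaling are not covered. For large couplings outside Lemma 1, the one-body gap remains a hypothesis. For the collective modes we obtain sum rules, which do not determine the line shapes or damping seen in [4]. The exponent $1/8$ and the constants are not optimized, and our bounds are too generous to predict running times at $N=100$. No simulations are reported here.
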